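\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Sbep}{\widehat{\mathbb E}}
\newcommand{\ep}{\mathsf E}
\newcommand{\pr}{\mathsf P}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\sP}{\mathscr P}
\newcommand{\eps}{\varepsilon}

\title{The central limit problem for extended independent and\\ extended negatively dependent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the possible limit laws of $S_n/\sqrt n$ for centered, identically distributed random variables that are extended independent or extended negatively dependent under a sub-linear expectation. Under extended independence the classical central limit theorem holds if the variance is certain. If the variance is uncertain and all moments are finite, the possible limits are exactly the laws that satisfy Wald's identity with a random variance in the variance interval. Peng's central limit theorem then remains true for convex test functions and fails for concave ones. With finitely many moments the class of limits is larger. We identify it for every integer order, and show that no finite order is enough for the convex case. On a probability space, the partial limits of extended negatively dependent sequences with marginal variance $\sigma^2$ are exactly the laws whose moment generating function is at most $e^{\sigma^2t^2/2}$, whatever the marginal law and the dominating constant. We also give the sub-linear form of this result. Finally, we construct a stationary ergodic negatively dependent sequence with $\operatorname{Var}S_n=n$ and $|S_n|\le12\sqrt n$ for all $n$.
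\end{abstract}

\section{Introduction}\label{sectIntro}

Let $\{X_n;n\ge1\}$ be identically distributed random variables in a sub-linear expectation space $(\Omega,\mathscr H,\Sbep)$ with $\Sbep[X_1]=\Sbep[-X_1]=0$. Put
\[
S_n=X_1+\dots+X_n,\qquad a=-\Sbep[-X_1^2],\qquad b=\Sbep[X_1^2].
\]
Suppose first that the variables are independent in the sense of Peng (2008). Then $S_n/\sqrt n$ converges to the $G$-normal distribution with variance interval $[a,b]$, provided that $X_1^2$ is uniformly integrable (cf.\ Peng (2019), Zhang (2020)). In particular, if $Z$ is a standard normal variable and $\varphi$ is Lipschitz,
\begin{equation}\label{eqPeng}
\lim_{n\to\infty}\Sbep\Big[\varphi\Big(\frac{S_n}{\sqrt n}\Big)\Big]=
\begin{cases}\ep\varphi(\sqrt b\,Z)&\text{if $\varphi$ is convex},\\ \ep\varphi(\sqrt a\,Z)&\text{if $\varphi$ is concave}.\end{cases}
\end{equation}

Peng's independence depends on the order of the variables and is often hard to check. Chen, Wu and Li (2013) and Zhang (2016) therefore worked with \emph{extended independence}, which asks only that
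\begin{equation}\label{eqEI}
\Sbep\Big[\prod_{i=1}^n\psi_i(X_i)\Big]=\prod_{i=1}^n\Sbep[\psi_i(X_i)]\qquad\text{for non-negative }\psi_i .
\end{equation}
Closely related factorization properties are studied for imprecise probabilities by de Cooman, Miranda and Zaffalon (2011). A still weaker condition is \emph{extended negative dependence}: the left side of \eqref{eqEI} is at most $K$ times the right side when the $\psi_i$ are monotone in the same direction. For a probability measure this notion is due to Liu (2009), and $K=1$ gives negative orthant dependence, which goes back to Lehmann (1966). The strong law of large numbers for such sequences was proved by Chen, Chen and Ng (2010). Zhang (2016) extended it to sub-linear expectations and proved the upper half of the law of the iterated logarithm.

The central limit theorem was left open, and Zhang (2016) notes how little is known about it under extended negative dependence even in the classical setting. The available theorems use more structure. Peng's proof conditions on the past, and the theorem of Newman (1984) for stationary sequences needs negative dependence between sums over disjoint sets of indices. We know of no central limit theorem under \eqref{eqEI} alone. In this paper we find all the possible limit laws under both conditions.

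For extended independent variables the answer is given by the function
\begin{equation}\label{eqH}
H(t)=\ep\exp\{tS-t^2V/2\},\qquad a\le V\le b,
\end{equation}
where $S$ is the limit of $S_n/\sqrt n$ and $V$ is the limit of $n^{-1}\sum_{i\le n}X_i^2$. If $a=b$, the limit is normal. If $a<b$ and all moments are finite, the only constraint is Wald's identity $H\equiv1$. The first line of \eqref{eqPeng} follows from this identity. The second line is false: the lower expectation of $|S_n|/\sqrt n$ can be smaller than Peng's value by the factor $\sqrt{a/b}$, and a limit law can have an atom of mass $\sqrt{1-a/b}$ at zero. If only $m$ moments are assumed, the constraint weakens to $H\le1$ with contact of order $m$ at $t=0$, and the first line of \eqref{eqPeng} fails too.

For extended negatively dependent sequences on a probability space, the limits along subsequences are exactly the laws $\nu$ with
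\begin{equation}\label{eqSubg}
\int e^{tx}\,\nu(dx)\le e^{bt^2/2},\qquad t\in\R .
\end{equation}
Each of them occurs for every marginal law with variance $b$. The constant $K$ does not appear in \eqref{eqSubg}, although it does appear under a sub-linear expectation. Stationarity and ergodicity do not restore normality, and they do not give a lower half to the law of the iterated logarithm.

The necessity of the conditions on $H$ is obtained with the products $\prod_i(1+zX_i/\sqrt n)$, as in McLeish (1974). The main work is the converse, because a model must satisfy infinitely many product inequalities exactly, for every $n$. We build such models by deleting a suitably chosen random subset of a vector of signs. The stationary example uses the recursive sign constraint of Pruss (1998) and Bradley and Pruss (2009), whose aim was $N$-tuplewise independence; see also Janson (1988). What is new there is the negative dependence and the pathwise bound.

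Section~\ref{sectBasic} fixes the setting. The two constructions are in Section~\ref{sectIneq}. Extended independence is treated in Section~\ref{sectEI}, extended negative dependence in Section~\ref{sectEND}, and stationary sequences in Section~\ref{sectLIL}.

\section{Basic settings}\label{sectBasic}

We follow Peng (2008) and Zhang (2016). Write $C_{b,Lip}$ for the bounded Lipschitz functions, and $C_{l,Lip}$ for the locally Lipschitz functions whose Lipschitz constants grow at most polynomially. The linear space $\mathscr H$ of random variables is closed under composition with $C_{l,Lip}$. The map $\Sbep:\mathscr H\to[-\infty,\infty]$ is monotone, constant preserving, sub-additive and positively homogeneous. All sequences below are identically distributed, which means that
\[
\F[\psi]:=\Sbep[\psi(X_n)],\qquad \psi\in C_{l,Lip}(\R),
\]
does not depend on $n$. Classical probabilities and expectations are written $\pr$ and $\ep$, and $\nu(\varphi)=\int\varphi\,d\nu$. The letter $Z$ denotes a standard normal variable independent of everything else, and $\gamma_v$ is the density of $N(0,v)$.

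\begin{definition}\label{defDep}
The sequence $\{X_n\}$ is \emph{extended independent} if \eqref{eqEI} holds for all $n$ and all non-negative $\psi_i\in C_{l,Lip}(\R)$, with $0\cdot\infty=0$. It is \emph{extended negatively dependent} with constant $K\ge1$ if
\begin{equation}\label{eqEND}
\Sbep\Big[\prod_{i=1}^ng_i(X_i)\Big]\le K\prod_{i=1}^n\Sbep[g_i(X_i)]
\end{equation}
for all $n$ and all non-negative $g_i\in C_{b,Lip}(\R)$ that are all non-decreasing or all non-increasing. When $K=1$ we say \emph{negatively dependent}.
\end{definition}

Extended independence implies negative dependence. For an integer $m\ge2$ we use the condition
\begin{equation}\tag{$M_m$}
\Sbep[X_1]=\Sbep[-X_1]=0,\qquad \lim_{c\to\infty}\Sbep\big[(|X_1|^m-c)^+\big]=0 .
\end{equation}
Condition $(M_\infty)$ means that $(M_m)$ holds for all $m$. We always assume at least $(M_2)$, and that $b>0$.

Let $\sP$ be the set of probability measures $P$ on $\R^{\mathbb N}$ such that $\ep_P\varphi(X_1,\dots,X_n)\le\Sbep[\varphi(X_1,\dots,X_n)]$ for all $n$ and all $\varphi\in C_{b,Lip}(\R^n)$. On the left, $X_i$ is the $i$th coordinate. Then
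\begin{equation}\label{eqRep}
\Sbep[\varphi(X_1,\dots,X_n)]=\max_{P\in\sP}\ep_P\varphi(X_1,\dots,X_n),\qquad\varphi\in C_{b,Lip}(\R^n).
\end{equation}
This is standard (cf.\ Denis, Hu and Peng (2011), Peng (2019)). The Hahn--Banach theorem gives a linear functional below $\Sbep$ that agrees with it at $\varphi$. Since $\Sbep|X_1|<\infty$, its finite-dimensional restrictions are tight, so they are consistent probability measures.

Truncation gives three further facts. First, \eqref{eqRep} holds with a supremum for unbounded Lipschitz $\varphi$. Second, a law $\theta$ with $\theta(\psi)\le\F[\psi]$ for all $\psi\in C_{b,Lip}(\R)$ has mean zero and variance in $[a,b]$. This applies to the marginals of every $P\in\sP$. Third, for an extended independent sequence,
\begin{equation}\label{eqProd}
\ep_P\prod_{i=1}^n\psi_i(X_i)\le\prod_{i=1}^n\F[\psi_i],\qquad P\in\sP,
\end{equation}
for all non-negative $\psi_i\in C_{l,Lip}(\R)$ with $\F[\psi_i]<\infty$. We also have, for every $\delta>0$,
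\begin{equation}\label{eqMax}
\sup_{P\in\sP}P\Big(\max_{i\le n}|X_i|>\delta\sqrt n\Big)\le2\delta^{-2}\,\Sbep\big[(X_1^2-\delta^2n/2)^+\big]\to0 .
\end{equation}

Theorem 3.1(c) of Zhang (2016) says that, under \eqref{eqEND} and $\Sbep[X_i]\le0$, the upper capacity of $\{S_n\ge x\}$ is at most $(1+Ke)x^{-2}\sum_{i\le n}\Sbep[X_i^2]$ for $x>0$. Applied to $\pm X_i$, it gives
\begin{equation}\label{eqTail}
\sup_{P\in\sP}P(|S_n|>y\sqrt n)\le2(1+Ke)b\,y^{-2},\qquad y>0.
\end{equation}
The laws that satisfy this tail bound form a compact set for the Kantorovich metric $\sup\{\nu(\varphi)-\nu'(\varphi):\mathrm{Lip}(\varphi)\le1\}$. On that set the metric induces weak convergence. Compactness below refers to this metric.

\begin{definition}
A non-empty compact convex set $\cN$ of laws on $\R$ is a \emph{limit set} of $\{X_n\}$ if, along some subsequence,
\begin{equation}\label{eqLimit}
\Sbep\big[\varphi(S_n/\sqrt n)\big]\to\max_{\nu\in\cN}\nu(\varphi)\qquad\text{for every Lipschitz }\varphi .
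\end{equation}
\end{definition}

Let $\cN_n$ be the closure of the convex set of laws of $S_n/\sqrt n$ under $P\in\sP$. By \eqref{eqTail}, every subsequence has a further subsequence along which $\cN_n$ converges in the Hausdorff metric. A compact convex set is determined by the right side of \eqref{eqLimit}. So \eqref{eqLimit} is equivalent to $\cN_n\to\cN$, and every subsequence has a further subsequence with a limit set. When $\Sbep$ is linear, a limit set is a single law.

\begin{definition}\label{defClasses}
(i) For $2\le m\le\infty$, let $\cW_m$ be the set of laws of the variables $S$ for which there is a variable $V\in[a,b]$ such that the function $H$ in \eqref{eqH} satisfies
\[
H(t)\le1\quad(t\in\R),\qquad H^{(j)}(0)=0\quad\text{for all integers }1\le j\le m .
\]
(ii) Let $\cG$ be the set of mixtures of the laws $N(0,v)$, $a\le v\le b$.

(iii) Let $\cS_K$ be the set of centered laws $\nu$ with $\int e^{tx}\nu(dx)\le Ke^{bt^2/2}$ for all $t\in\R$.
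\end{definition}

These sets are compact and convex, and $\cG\subset\cW_\infty\subset\dots\subset\cW_2\subset\cS_1$. In (i) the function $H$ is entire, so $m=\infty$ means $H\equiv1$. Equivalently,
\begin{equation}\label{eqMixture}
S+\sqrt{b-V}\,Z\ \text{ has the law }N(0,b).
\end{equation}
Thus $\cW_\infty$ consists of the laws of the location parameter in the representations of $N(0,b)$ as a mixture of normal laws with variances at most $b-a$. Such mixtures are known not to be identifiable (Teicher (1960)).

For finite $m$ we write $k$ for the smallest even integer larger than $m$. Since $H$ has a maximum at zero, $H^{(j)}(0)=0$ for $1\le j<k$ and $H^{(k)}(0)\le0$. Let $\Gamma$ have the law of the Gauss--Hermite quadrature rule with $k/2$ nodes. The rule is exact below degree $k$, and $\ep f(\Gamma)<\ep f(Z)$ if $f^{(k)}>0$, by the remainder formula for Hermite interpolation. Hence
\begin{equation}\label{eqGH}
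\ep\Gamma^j=\ep Z^j\ \ (j<k),\qquad\ep\Gamma^k<\ep Z^k,\qquad\ep e^{t\Gamma}<e^{t^2/2}\ \ (t\ne0).
\end{equation}

\section{Product inequalities}\label{sectIneq}

This section constructs laws on $\R^n$ that satisfy exact product inequalities and give $S_n/\sqrt n$ a prescribed limit.

Fix $0\le a<b$ and $2\le m\le\infty$. Let $\Theta$ be the set of finitely supported centered laws $\theta$ with variance in $[a,b]$ such that
\[
\int x^k\,\theta(dx)\le2b^{k/2}\quad\text{if }m<\infty,\qquad \theta\big([-\sqrt b,\sqrt b]\big)=1\quad\text{if }m=\infty .
\]
The functional $\F_\Theta[\psi]=\sup_{\theta\in\Theta}\theta(\psi)$ satisfies $(M_m)$ and has variance interval $[a,b]$. Call a finitely supported law $Q$ on $\R^n$ \emph{admissible} if its one-dimensional marginals belong to $\Theta$ and
\begin{equation}\label{eqAdm}
\ep_Q\prod_{i=1}^n\psi_i(X_i)\le\prod_{i=1}^n\F_\Theta[\psi_i]\qquad\text{for all functions }\psi_i\ge0 .
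\end{equation}

\begin{theorem}\label{thAdm}
For every $\nu\in\cW_m$ there are admissible laws $Q_n$ on $\R^n$, $n\ge1$, under which $S_n/\sqrt n$ converges in distribution to $\nu$.
\end{theorem}

\begin{theorem}\label{thOrth}
Let $\mu$ be a centered law with variance $b$, and let $K\ge1$. For every $\nu\in\cS_K$ there are laws $Q_n$ on $\R^n$, $n\ge1$, that have all marginals equal to $\mu$, satisfy \eqref{eqEND} with constant $K$, and under which $S_n/\sqrt n$ converges in distribution to $\nu$.
\end{theorem}

By a diagonal argument it is enough, in both theorems, to take $\nu$ in a weakly dense subset and to come within a given distance of $\nu$ for all large $n$. Constants $C$ do not depend on $n$.

\begin{proof}[Proof of Theorem~\ref{thAdm}]
\emph{Step 1: regularization.} Let $(S,V)$ be as in Definition~\ref{defClasses}, and fix $v_*\in(a,b)$. We change the pair in four ways. For small $\delta$, for $\lambda<1$ close to $1$ and for a fine grid, the law of $S$ changes as little as we wish. A new copy of $Z$ is used each time.
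\begin{enumerate}
\item With probability $\delta$, replace the pair by $(\sqrt{v_*}Z,v_*)$. If $m<\infty$, with a further probability $\delta$ replace it by $(\sqrt{v_*}\Gamma,v_*)$.
\item Pass to $\big(\lambda S+\sqrt{(1-\lambda^2)v_*}\,Z,\ \lambda^2V+(1-\lambda^2)v_*\big)$. Then $H(t)$ becomes $H(\lambda t)$, and $V$ stays in a compact part of $(a,b)$.
\item Round $V$ up to a value $V'$ in a finite grid $\{v_l\}\subset(a,b)$, and add $\sqrt{V'-V}\,Z$ to $S$. This leaves $H$ unchanged.
\item Replace $S$ by $\lambda S+\sqrt{(1-\lambda^2)V}\,Z$, and do this twice. Each time $H(t)$ becomes $H(\lambda t)$.
\end{enumerate}
The resulting law is in $\cW_m$. By \eqref{eqGH}, if $m<\infty$ then
\begin{equation}\label{eqStrict}
H^{(k)}(0)<0,\qquad\sup_{|t|\ge t_0}H(t)<1\quad\text{for every }t_0>0 .
\end{equation}

On $\{V=v_l\}$ the variable $S$ now has a sub-probability density $f_l\gamma_{v_l}$, and $f_l$ is bounded and Lipschitz. To see this, scale $v_l$ to $1$ and let $\nu_l$ be the law of $S$ on $\{V=v_l\}$ before the last operation. Since $H\le1$, we have $\int e^{ts}\nu_l(ds)\le e^{t^2/2}$. After the first smoothing the density relative to $\gamma_1$ is
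\[
\frac1{\sqrt{1-\lambda^2}}\int\exp\Big\{\frac{y^2}2-\frac{(y-\lambda s)^2}{2(1-\lambda^2)}\Big\}\nu_l(ds)
\le\frac1{\sqrt{1-\lambda^2}}\int e^{\lambda ys-\lambda^2y^2/2}\,\nu_l(ds)\le\frac1{\sqrt{1-\lambda^2}} .
\]
The second smoothing turns a bounded $f$ into the bounded Lipschitz function $\ep f(\lambda y+\sqrt{1-\lambda^2}Z)$. Also, one of the $f_l$ is at least $\delta$, because of the normal component added in the first operation.

After rescaling we may assume that $a<1-q<v_l<1<b$ for all $l$ and some $q\in(0,1)$. Put $q_l=1-v_l<q$ and
\begin{equation}\label{eqr}
r(y)=\sum_l\ep f_l\big(v_ly+\sqrt{q_lv_l}\,Z\big).
\end{equation}
Then $r\gamma_1$ is the density of $S+\sqrt{1-V}Z$, so $H(t)=\ep\,r(Z+t)$. The function $r$ is bounded, Lipschitz and at least $\delta$. If $m=\infty$, then $r\equiv1$.

\emph{Step 2: a law for the signs.} Let $\ep_0$ be expectation for the uniform law of $\eps\in\{-1,1\}^n$, and put $T=n^{-1/2}\sum_i\eps_i$. We construct functions $r_n\to r$ uniformly, with $\ep_0r_n(T)=1$, such that
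\[
\Psi(\beta):=\ep_0\Big[r_n(T)\prod_{i=1}^n(1+\beta_i\eps_i)\Big],\qquad\beta\in[-1,1]^n,
\]
is under control. For $m=\infty$ take $r_n\equiv1$, so that $\Psi\equiv1$. For $m<\infty$ we shall have, for any fixed $c>0$ and all large $n$,
\begin{equation}\label{eqPsi}
\Psi(\beta)\le1+c\sum_{i=1}^n\beta_i^k,\qquad\beta\in[-1,1]^n .
\end{equation}

Let $e_j$ be the elementary symmetric polynomials and $h_j$ the monic Hermite polynomials. The variables $n^{-j/2}e_j(\eps)$ are bounded in $L^2$, and by Newton's identities they differ from $h_j(T)/j!$ by $o(1)$ in probability. So for bounded continuous $g$,
\[
n^{-j/2}\,\ep_0[g(T)e_j(\eps)]\to\ep[g(Z)h_j(Z)]/j! .
\]
For $g=r$ the limit is $H^{(j)}(0)/j!$. Choose bounded continuous $\chi_0,\dots,\chi_{k-1}$ with $\ep[\chi_i(Z)h_j(Z)]=1_{\{i=j\}}$ for $i,j<k$. Solving $k$ linear equations, we find $c_{n,i}\to0$ such that, with $r_n=r+\sum_ic_{n,i}\chi_i$ and $\rho_j=\ep_0[r_n(T)\eps_1\cdots\eps_j]$,
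\begin{equation}\label{eqrho}
\rho_0=1,\qquad\rho_1=\dots=\rho_{k-1}=0,\qquad n^{k/2}\rho_k\to H^{(k)}(0)<0 .
\end{equation}
For large $n$ we have $\delta/2\le r_n\le C$.

We now prove \eqref{eqPsi}. The number $\Psi(\beta)$ is the mean of $r_n(T)$ for independent signs with means $\beta_i$. So $\Psi\le C$, and we may assume that $N:=\sum_i\beta_i^k\le C/c$. Put
\[
t=n^{-1/2}\sum_i\beta_i,\qquad s^2=n^{-1}\sum_i\beta_i^2,\qquad u=|t|+s .
\]
By Jensen's inequality $s^k\le N/n$, so $s\to0$ uniformly. Under the biased signs $T$ has mean $t$ and variance $1-s^2$. Hence $\Psi(\beta)=H(t)+o(1)$ uniformly. By \eqref{eqStrict}, for any fixed $t_0>0$ and large $n$, this settles the case $|t|\ge t_0$.

For $|t|<t_0$ and $\beta\neq0$ we use $\Psi(\beta)=\sum_j\rho_je_j(\beta)$. Parseval's identity gives $\binom nj\rho_j^2\le C^2$, so $|\rho_j|\le C(j/n)^{j/2}$. Next, $|1+zx|\le\exp\{x\operatorname{Re}z+x^2|z|^2/2\}$ for real $x$. Cauchy's estimate for $\prod_i(1+z\beta_i)$ on the circle $|z|=\sqrt j/(u\sqrt n)$ therefore gives
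\[
|e_j(\beta)|\le e^{3j/2}u^j(n/j)^{j/2}.
\]
(Bounds of this kind appear in Gopalan and Yehudayoff (2020).) Thus $|\rho_je_j(\beta)|\le C(5u)^j$, and the terms with $j>k$ add up to at most $Cu^{k+1}$ when $u\le1/10$. Since $n^{-j/2}|\sum_i\beta_i^j|\le s^j$ for $j\ge2$, Newton's identities give $n^{-k/2}e_k(\beta)=t^k/k!+O(su^{k-1})$. By \eqref{eqrho}, for some $c_1>0$,
\[
\Psi(\beta)\le1-c_1t^k+Csu^{k-1}+Cu^{k+1}.
\]
Now $t^k\ge2^{1-k}u^k-s^k$, because $k$ is even. If $t_0$ is small and $n$ is large, Young's inequality shows that the right side is at most $1+Cs^k\le1+CN/n$. This proves \eqref{eqPsi}.

\emph{Step 3: deleting coordinates.} Fix $\eta\in(0,1)$. For $A\subset\{1,\dots,n\}$ put
\[
T_A=n^{-1/2}\sum_{i\notin A}\eps_i,\qquad w_l(A)=q_l^{|A|}(1-q_l)^{n-|A|},\qquad
R(\eps)=(1-\eta)\sum_l\sum_Aw_l(A)f_l(T_A).
\]
Fix $\eps$ and draw $A$ from $w_l$. Then $T_A$ is a sum of independent terms bounded by $n^{-1/2}$, with mean $v_lT$ and variance $q_lv_l$. By \eqref{eqr} and the central limit theorem,
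\begin{equation}\label{eqR}
R(\eps)=(1-\eta)r(T)+o(1)\qquad\text{uniformly in }\eps .
\end{equation}
So $R(\eps)\le r_n(T)-\eta\delta/2$ for large $n$. We can therefore define a joint law of the signs and of a random set $D$ by
\[
\pr(\eps,\ D=A)=2^{-n}\Big[(1-\eta)\sum_lw_l(A)f_l(T_A)+1_{\{A=\emptyset\}}\big(r_n(T)-R(\eps)\big)\Big].
\]
The signs have density $r_n(T)$ relative to the uniform law. Let $Q_n$ be the law of
\[
X_i=\eps_i1_{\{i\notin D\}},\qquad 1\le i\le n .
\]
Under $2^{-n}w_l(A)$, the variable $T_A$ converges in distribution to $N(0,v_l)$. So the first term in the bracket contributes $(1-\eta)\nu$ to the limit law of $S_n/\sqrt n=T_D$, and the second term has mass $\eta+o(1)$. As $\eta$ is arbitrary, it remains to show that $Q_n$ is admissible.

We need two properties of $D$. The first is clear from the formula:
\begin{equation}\label{eqP1}
\text{given $D$ and $(\eps_i)_{i\notin D}$, the signs $(\eps_i)_{i\in D}$ are independent and symmetric.}
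\end{equation}
The second is that, for large $n$,
\begin{equation}\label{eqP2}
\pr(B\subset D\mid\eps)\le q^{|B|}\qquad\text{for all $B$ and }\eps .
\end{equation}
Indeed, for $B\ne\emptyset$,
\[
r_n(T)\,\pr(B\subset D\mid\eps)=(1-\eta)\sum_lq_l^{|B|}\sum_Aw_l(A)f_l(T_{A\cup B}).
\]
The $f_l$ are bounded, $r_n\ge\delta/2$ and $q_l<q$. So \eqref{eqP2} holds when $|B|\ge j_0$, for some $j_0$ that does not depend on $n$. When $|B|<j_0$ we have $|T_{A\cup B}-T_A|\le j_0/\sqrt n$. The right side is then at most $q^{|B|}(R(\eps)+o(1))\le q^{|B|}r_n(T)$.

\emph{Step 4: the product inequality.} Each $X_i$ is centered, takes values in $\{-1,0,1\}$ and has variance in $[1-q,1]$. So its law is in $\Theta$. Given $\psi_i\ge0$, put
\[
\mu_i=\tfrac12\big(\psi_i(1)+\psi_i(-1)\big),\qquad g_i=(\psi_i(0)-\mu_i)^+,\qquad\alpha_i=\mu_i+qg_i .
\]
We use $\psi_i(0)\le\mu_i+g_i$, then \eqref{eqP1}, and then \eqref{eqP2} after expanding the product into non-negative terms:
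\begin{align*}
\ep\prod_i\psi_i(X_i)&\le\ep\prod_{i\notin D}\psi_i(\eps_i)\prod_{i\in D}(\mu_i+g_i)
=\ep\prod_i\big(\psi_i(\eps_i)+g_i1_{\{i\in D\}}\big)\\
&\le\ep\prod_i\big(\psi_i(\eps_i)+qg_i\big).
\end{align*}
If some $\alpha_i$ is zero, the last expression vanishes. Otherwise it equals $\Psi(\beta)\prod_i\alpha_i$, where $\beta_i=(\psi_i(1)-\psi_i(-1))/(2\alpha_i)\in[-1,1]$.

We have $\alpha_i=\theta_i(\psi_i)$, where $\theta_i\in\Theta$ is the symmetric law on $\{-1,0,1\}$ with mass $0$ or $q$ at the origin. For $m=\infty$ this proves \eqref{eqAdm}. For $m<\infty$, suppose that $\beta_i>0$ and consider
\[
\theta_i'=(1-c\beta_i^k)\theta_i+c\beta_i^k\,\delta_{-2/\beta_i}+c\beta_i^{k-1}(\delta_1-\delta_{-1}),
\]
where $\delta_x$ is the unit mass at $x$. For a small $c>0$ depending only on $q$, $b$ and $k$, this is a centered probability law. Its variance lies in $[1-q,1+4c]$ and its $k$th moment is at most $1+2^kc$. So $\theta_i'\in\Theta$. Since $\psi_i\ge0$,
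\[
\F_\Theta[\psi_i]\ge\theta_i'(\psi_i)\ge(1-c\beta_i^k)\alpha_i+2c\beta_i^k\alpha_i=\alpha_i(1+c\beta_i^k).
\]
The case $\beta_i<0$ is symmetric, and the case $\beta_i=0$ is trivial. Together with \eqref{eqPsi}, this gives \eqref{eqAdm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thOrth}]
Take $b=1$ and let $Y$ have the law $\nu$. Replace $Y$ by its conditional expectation on a large finite $\sigma$-field, which does not increase the moment generating function. Then pass to $(1-\delta)Y+\delta U$, where $U$ is independent of $Y$ and has a smooth symmetric density supported in $[-1,1]$. In this way we may assume that $\nu$ has a density $r\gamma_1$, with $r$ smooth and compactly supported, and that for some $\kappa>0$
\[
H(t):=\ep\,r(Z+t)=e^{-t^2/2}\int e^{tx}\nu(dx)\le Ke^{-\kappa t^2},\qquad H(0)=1,\quad H'(0)=0 .
\]
If $K>1$, then $\sup H<K$. If $K=1$, there is $t_0>0$ with $(\log H)''\le-\kappa$ on $[-t_0,t_0]$, and $\sup_{|t|\ge t_0}H<1$.

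Let $\xi$ be the quantile function of $\mu$. Given $\eta>0$, choose a non-decreasing Lipschitz function $f$ on $[0,1]$ with $\int f=0$, $\int f^2=1$ and $\|\xi-f\|_2<\eta$. Let $U_1,\dots,U_n$ be independent and uniform on $[0,1]$, and put $T=n^{-1/2}\sum_if(U_i)$. Let $Q$ be the law on $[0,1]^n$ with density $r(T)/\ep\,r(T)$. Under $Q$, the variable $T$ converges in distribution to $\nu$. We claim that, for large $n$ and all $u\in[0,1)^n$,
\begin{equation}\label{eqOrth}
Q(U_i>u_i\text{ for all }i)\le K\prod_iQ(U_i>u_i).
\end{equation}

Put $\Delta_i=f(u_i+(1-u_i)U_i)-f(U_i)\ge0$, $d_i=n^{-1/2}\ep\Delta_i$ and $t=\sum_id_i$. For $s\in[0,1]^n$ let
\[
T_s=T+n^{-1/2}\sum_is_i\Delta_i,\qquad t_s=\sum_is_id_i,\qquad\Lambda(s)=\ep\,r(T_s).
\]
Write $\mathbf 1=(1,\dots,1)$, and $\mathbf e_i$ for the unit vectors. Then \eqref{eqOrth} is equivalent to
\begin{equation}\label{eqLambda}
\frac{\Lambda(\mathbf 1)}{\Lambda(0)}\le K\prod_i\frac{\Lambda(\mathbf e_i)}{\Lambda(0)} .
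\end{equation}
The variable $T_s$ is a sum of independent terms of size $O(n^{-1/2})$. It has mean $t_s$ and variance $1+O(t/\sqrt n)$. Lindeberg's replacement argument gives, uniformly in $u$, $s$, $i$ and $l$,
\begin{equation}\label{eqLind}
\ep\big[r^{(j)}(T_s)\mid U_i,U_l\big]=H^{(j)}(t_s)+O\big((1+t)/\sqrt n\big),\qquad j=0,1,2 .
\end{equation}
In particular $\Lambda(0)\to1$. Apply \eqref{eqLind} with $u$ replaced by $u_i\mathbf e_i$. Since $d_i=O(n^{-1/2})$ and $H'(0)=0$, we get $\Lambda(\mathbf e_i)-\Lambda(0)=O(d_i/\sqrt n)$. So the product in \eqref{eqLambda} is at least $\exp\{-Ct/\sqrt n\}$.

As $r$ has compact support, Hoeffding's inequality gives $\Lambda(\mathbf 1)\le Ce^{-ct^2}$ for some $c>0$. Hence \eqref{eqLambda} holds for $t\ge t_1$, with $t_1$ a large constant. For $t\le t_1$, the left side of \eqref{eqLambda} is $H(t)+o(1)$ and the product is at least $1-o(1)$. This settles every case except $K=1$, $t\le t_0$. In that case \eqref{eqLind} and $\Delta_i\ge0$ give, for $i\ne l$,
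\[
\partial_i\partial_l\log\Lambda(s)=d_id_l\big((\log H)''(t_s)+O(n^{-1/2})\big)\le0 .
\]
So the increment of $\log\Lambda$ in the $i$th coordinate is largest when the other coordinates are zero. Adding the $n$ increments gives \eqref{eqLambda}.

The same proof, applied to $-f(1-\cdot)$ and $r(-\cdot)$, gives the inequality for lower orthants. A non-negative monotone function is a positive combination of indicators of half-lines. Hence $(U_1,\dots,U_n)$ satisfies \eqref{eqEND} under $Q$, for all bounded non-negative monotone $g_i$.

It remains to adjust the marginals. The density of $U_i$ under $Q$ is $\ep[r(T)\mid U_i=\cdot\,]/\Lambda(0)$. By the estimate for $r'$ used above, it is $1+O(1/n)$ uniformly. Let $W_n$ be its distribution function, and put $X_i=\xi(W_n(U_i))$. Under $Q$ these variables have the law $\mu$ and satisfy \eqref{eqEND}. Since $f$ is Lipschitz,
\[
\frac{S_n}{\sqrt n}=T+O(n^{-1/2})+\frac1{\sqrt n}\sum_i(\xi-f)(W_n(U_i)).
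\]
Under the uniform law the terms of the last sum are independent, with mean $O(1/n)$ and second moment at most $2\eta^2$. So under $Q$ the normalized sum has second moment at most $3\eta^2\sup r$ for large $n$. The function $r$ was chosen before $\eta$, and $\eta$ is arbitrary.
\end{proof}

\section{The central limit theorem under extended independence}\label{sectEI}

\begin{theorem}\label{thEI}
Let $2\le m\le\infty$. In (a) and (b), let $\{X_n\}$ be identically distributed and extended independent, and assume $(M_m)$.
\begin{description}
\item[\rm(a)] If $a=b$, then $\Sbep[\varphi(S_n/\sqrt n)]\to\ep\varphi(\sqrt b\,Z)$ for every Lipschitz $\varphi$.
\item[\rm(b)] Every limit set is contained in $\cW_m$. If $m=\infty$, every limit set contains $\cG$.
\item[\rm(c)] Conversely, let $0\le a<b$. Every compact convex set $\cN$ with $\cG\subset\cN\subset\cW_m$ is a limit set of some such sequence. There is also such a sequence for which, along all the integers,
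\begin{equation}\label{eqFull}
\lim_{n\to\infty}\Sbep\big[\varphi(S_n/\sqrt n)\big]=\max_{\nu\in\cW_m}\nu(\varphi)\qquad\text{for every Lipschitz }\varphi .
\end{equation}
\end{description}
\end{theorem}

For $m=\infty$ the theorem lists all the possible limit sets. For finite $m$ and $a<b$ it lists all the laws that can belong to a limit set; we do not claim that a limit set must then contain $\cG$. The examples in (c) have the marginal $\F_\Theta$ of Section~\ref{sectIneq}. So the classification is in terms of $a$, $b$ and $m$, and a particular marginal may allow fewer limits.

The next corollary shows what remains of \eqref{eqPeng}.

\begin{corollary}\label{corEI}
Let $a<b$, and consider identically distributed, extended independent sequences.
\begin{description}
\item[\rm(a)] Under $(M_\infty)$, $\Sbep[\varphi(S_n/\sqrt n)]\to\ep\varphi(\sqrt b\,Z)$ for every convex Lipschitz $\varphi$.
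\item[\rm(b)] For each finite $m$, statement (a) becomes false if $(M_\infty)$ is replaced by $(M_m)$.
\item[\rm(c)] Under $(M_\infty)$, the possible limit points of $-\Sbep[-|S_n|/\sqrt n]$ are exactly the points of
\[
\Big[\sqrt{\frac2\pi}\,\frac a{\sqrt b},\ \sqrt{\frac2\pi}\,\sqrt a\Big].
\]
Moreover, $\max_{\nu\in\cW_\infty}\nu(\{0\})=\sqrt{1-a/b}$.
\end{description}
\end{corollary}

Peng's theorem gives the right endpoint in (c). For $m=2$, the symmetric law on $\{\pm\sqrt b\}$ belongs to $\cW_2$. So under the moment condition of Peng's theorem, $\Sbep|S_n|/\sqrt n$ can converge to $\sqrt b$ instead of $\sqrt{2b/\pi}$.

We first need a weak law of large numbers in which the limit is prescribed.

\begin{lemma}\label{lemLLN}
Let $\{X_n\}$ be identically distributed and extended independent. Let $h(x)=x$ or $h(x)=x^2$, and assume that $\F[(|h|-c)^+]\to0$ as $c\to\infty$. Put $\alpha=-\F[-h]$, $\beta=\F[h]$ and $V_n=n^{-1}\sum_{i\le n}h(X_i)$.
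\begin{description}
\item[\rm(a)] For any $P_n\in\sP$, the distance from $V_n$ to $[\alpha,\beta]$ tends to zero in $P_n$-probability.
\item[\rm(b)] For each $v\in[\alpha,\beta]$ there are $P_n\in\sP$ such that $V_n\to v$ in $P_n$-probability.
\end{description}
\end{lemma}

The lemma uses no other moment or centering assumption. For $h(x)=x$, part (b) confirms the conjecture that follows Theorem 4.1 of Zhang (2016).

\begin{proof}
Let $h_n=(-n)\vee h\wedge n$. As in \eqref{eqMax}, we may replace $h$ by $h_n$ in $V_n$. For real $\kappa$,
\[
|e^{\kappa h_n/n}-1-\kappa h/n|\le C_\kappa n^{-1}|h|\min(1,|h|/n).
\]
Hence $\F[e^{\kappa h_n/n}]=1+n^{-1}(\max(\kappa\alpha,\kappa\beta)+o(1))$.

Fix $\tau\in[0,1]$ and write $V_n=V_n'+V_n''$, where $V_n'$ collects the indices $i\le\tau n$. By \eqref{eqProd}, the pairs $(V_n',V_n'')$ have bounded exponential moments of every order. Any limit $(V',V'')$ in distribution satisfies $\ep e^{\kappa V'}\le e^{\tau\max(\kappa\alpha,\kappa\beta)}$ for all $\kappa$. So $V'\in[\tau\alpha,\tau\beta]$, and likewise $V''\in[(1-\tau)\alpha,(1-\tau)\beta]$. This proves (a).

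For (b), choose $\tau$ with $v=\tau\beta+(1-\tau)\alpha$. By the equality \eqref{eqEI} and by \eqref{eqRep}, there are $P_n\in\sP$ with
\[
\ep_{P_n}e^{V_n'-V_n''}\to e^{\tau\beta-(1-\tau)\alpha}.
\]
The exponent on the right is the largest possible value of $V'-V''$. Hence $V'=\tau\beta$ and $V''=(1-\tau)\alpha$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thEI}]
We begin with (b). Let $P_n\in\sP$, and suppose that $S_n/\sqrt n$ converges in distribution along a subsequence. Put $V_n=n^{-1}\sum_{i\le n}X_i^2$. By Lemma~\ref{lemLLN}(a) we may assume that $(S_n/\sqrt n,V_n)$ converges to a pair $(S,V)$ with $V\in[a,b]$. For complex $z$ let
\[
\Pi_n(z)=\prod_{i=1}^n\big(1+zX_i/\sqrt n\big),\qquad p_n(z)=\ep_{P_n}\Pi_n(z).
\]
By \eqref{eqMax}, $\Pi_n(z)$ converges in distribution to $\exp\{zS-z^2V/2\}$. Since $\F[\pm x]=0$, \eqref{eqProd} gives
\[
\ep_{P_n}|\Pi_n(z)|^2\le(1+|z|^2b/n)^n\le e^{b|z|^2}.
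\]
So $p_n\to H$ pointwise and locally boundedly. By Vitali's theorem the Taylor coefficients converge as well.

Let $m$ be finite. We have $|1+y|=1+y+2(1+y)^-$ and $(1+y)^-\le|y|^m1_{\{|y|>1\}}$. Hence $(M_m)$ gives
\begin{equation}\label{eqAbs}
\F\big[|1+\lambda x|\big]=1+o(|\lambda|^m),\qquad\lambda\to0 .
\end{equation}
Taking $\lambda=t/\sqrt n$ and using \eqref{eqProd}, we get $H(t)\le1$ for real $t$.

Next fix $P\in\sP$ and a set $I$ of $j$ indices, $1\le j\le m$. By \eqref{eqProd} and \eqref{eqAbs} there is $\eta(\lambda)=o(\lambda^m)$, $\lambda\downarrow0$, such that
\[
D(s):=1+\eta(\lambda)-\ep_P\prod_{i\in I}(1+s_i\lambda X_i)\ge0\qquad\text{for all }s\in\{-1,1\}^I .
\]
The average of $D(s)$ over $s$ is $\eta(\lambda)$. The average of $D(s)\prod_is_i$ is $-\lambda^j\ep_P\prod_{i\in I}X_i$. As $D\ge0$, the second average is at most the first in absolute value. Letting $\lambda\to0$ gives $\ep_P\prod_{i\in I}X_i=0$. So the coefficients of $z,\dots,z^m$ in $p_n$ vanish, and the same is true for $H$. Thus the law of $S$ is in $\cW_m$. Under $(M_\infty)$ this holds for all $m$ with the same pair, so $H\equiv1$.

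Now let $m=\infty$ and $v\in[a,b]$, and take $P_n$ from Lemma~\ref{lemLLN}(b). Then $V=v$, and $H\equiv1$ says that $S$ has the law $N(0,v)$. So every limit set contains these laws. Being closed and convex, it contains $\cG$.

For (a), fix $P\in\sP$. We show by induction on $n$ that
\begin{equation}\label{eqQuad}
\ep_P\prod_{i=1}^n\psi_i(X_i)=\prod_{i=1}^n\ep\psi_i(\sqrt b\,Z)
\end{equation}
for all strictly positive polynomials $\psi_i$ of degree at most two. Since $a=b$, we have $\F[\psi_i]=\ep\psi_i(\sqrt bZ)$. If \eqref{eqQuad} holds for $n-1$, then $\prod_{i<n}\psi_i(X_i)/\F[\psi_i]$ is a probability density relative to $P$. By \eqref{eqProd}, the law $\theta$ of $X_n$ under this density satisfies $\theta(\psi)\le\F[\psi]$ for non-negative $\psi\in C_{b,Lip}(\R)$. Adding constants removes the restriction on the sign. So $\theta$ has mean zero and variance $b$, and \eqref{eqQuad} holds for $n$. By linearity it holds for all polynomials of degree at most two. Hence $p_n\equiv1$ and $H\equiv1$. Since $V=b$, every limit law is $N(0,b)$.

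For (c), let $\Omega=\R^{\mathbb N}$, let $X_n$ be the coordinates, and let $\mathscr H$ consist of the $C_{l,Lip}$ functions of finitely many coordinates. Let $\cN^{(j)}\subset\cN$ be a finite $1/j$-net of $\cN$. Choose blocks $I_j=(n_{j-1},n_j]$ so long that $n_{j-1}/\sqrt{n_j}\to0$ and the following two statements hold for the law of $|I_j|^{-1/2}\sum_{i\in I_j}X_i$.
\begin{itemize}
\item For each $\nu\in\cN^{(j)}$, it is within $1/j$ of $\nu$ under some admissible law $Q_j^\nu$ on $\R^{I_j}$.
\item It is within $1/j$ of $\cG$ under every product of members of $\Theta$.
\end{itemize}
This is possible by Theorem~\ref{thAdm}, Lyapunov's theorem and the tail bound \eqref{eqTail}. Let $\mathcal Q_j$ consist of the laws $Q_j^\nu$ and these products, and define
\[
\Sbep[\,\cdot\,]=\sup\big\{\ep_Q[\,\cdot\,]:\ Q=\textstyle\bigotimes_jQ_j,\ Q_j\in\mathcal Q_j\big\}.
\]
Each $X_n$ has the distribution $\F_\Theta$. In \eqref{eqEI}, admissibility gives one inequality and the product laws give the other. Finally, $\Sbep|S_{n_{j-1}}|/\sqrt{n_j}\to0$. Since $\cG\subset\cN$, \eqref{eqLimit} holds along $\{n_j\}$.

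For \eqref{eqFull}, take instead the supremum over all laws $Q\otimes\theta_{n+1}\otimes\theta_{n+2}\otimes\cdots$, where $n$ is arbitrary, $Q$ is admissible on $\R^n$ and $\theta_i\in\Theta$. The sequence is again extended independent with marginal $\F_\Theta$. Each of its limit sets is contained in $\cW_m$ by (b), and contains $\cW_m$ by Theorem~\ref{thAdm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corEI}]
By \eqref{eqMixture} and Jensen's inequality, $\nu(\varphi)\le\ep\varphi(\sqrt bZ)$ for $\nu\in\cW_\infty$ and convex $\varphi$. Every limit set contains $N(0,b)$, so (a) follows.

By \eqref{eqGH}, the law of $\sqrt b\,\Gamma$ is in $\cW_m$. It differs from $N(0,b)$ but has the same mean and variance. So the function $x\mapsto\ep(\sqrt b\Gamma-x)^+-\ep(\sqrt bZ-x)^+$ has integral zero and is not identically zero. It is therefore positive somewhere, and (b) follows from \eqref{eqFull}.

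For (c), put $\rho=b-a$. Let $(S,V)$ satisfy \eqref{eqMixture} and put $R=b-V\le\rho$. The function $y\mapsto\ep[\gamma_R(y-S);R>0]$ is lower semicontinuous, and it is at most $\gamma_b$ almost everywhere. Hence
\[
\ep[\gamma_R(S);R>0]\le\gamma_b(0).
\]
Since $\pr(S=0,R=0)=0$, this gives $\pr(S=0)\le\sqrt{\rho/b}$. Also $\ep|x+\sqrt vZ|\le|x|+2v\gamma_v(x)$ for $v>0$. So
\[
\sqrt{2b/\pi}=\ep|S+\sqrt RZ|\le\ep|S|+2\rho\gamma_b(0),
\]
that is, $\ep|S|\ge\sqrt{2/\pi}\,a/\sqrt b$. Both bounds are attained by
\[
\nu_*=\sqrt{\rho/b}\ \delta_0+\big(\gamma_b(x)-\sqrt{\rho/b}\ \gamma_\rho(x)\big)dx,
\]
which satisfies \eqref{eqMixture} with $V=a$ at the atom and $V=b$ elsewhere. The upper bound in (c) holds because every limit set contains $N(0,a)$. To obtain each value in the interval, apply Theorem~\ref{thEI}(c) to the convex hull of $\cG$ and one mixture of $\nu_*$ and $N(0,a)$.
\end{proof}

\section{Limit laws under extended negative dependence}\label{sectEND}

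\begin{theorem}\label{thEND}
Let $K\ge1$.
\begin{description}
\item[\rm(a)] Let $\{X_n\}$ be identically distributed and extended negatively dependent with constant $K$, and assume $(M_2)$. Then every limit set $\cN$ satisfies
\begin{equation}\label{eqENDset}
\cN\subset\cS_K\qquad\text{and}\qquad\cN\cap\cS_1\ne\emptyset .
\end{equation}
\item[\rm(b)] Conversely, let $\mu$ be a centered law with variance $b$. Every compact convex set that satisfies \eqref{eqENDset} is a limit set of such a sequence with $\F[\psi]=\mu(\psi)$.
\end{description}
\end{theorem}

On a probability space the two conditions in \eqref{eqENDset} concern the same law, and $K$ drops out.

\begin{corollary}\label{corEND}
Let $\mu$ be a centered law with variance $b\in(0,\infty)$. For a law $\nu$ on $\R$ the following are equivalent.
\begin{description}
\item[\rm(i)] On some probability space there is an extended negatively dependent sequence with marginal law $\mu$ for which $S_n/\sqrt n$ converges in distribution to $\nu$ along a subsequence.
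\item[\rm(ii)] There is a negatively dependent sequence with this property.
\item[\rm(iii)] $\int e^{tx}\nu(dx)\le e^{bt^2/2}$ for all $t\in\R$.
\end{description}
\end{corollary}

For example, every centered law on $[-\sqrt b,\sqrt b]$ is such a limit, by Hoeffding's lemma, and this is so even when the marginal law is normal. On laws that satisfy (iii), see Buldygin and Kozachenko (2000).

\begin{proof}[Proof of Theorem~\ref{thEND} and Corollary~\ref{corEND}]
Fix $t\in\R$ and let $g_n(x)=\exp\{t\,[(-1)\vee(x/\sqrt n)\wedge1]\}$. This function is monotone and belongs to $C_{b,Lip}(\R)$. With $y=x/\sqrt n$,
\[
|g_n(x)-1-ty-t^2y^2/2|\le C_t\,y^2\min(1,|y|).
\]
So $(M_2)$ gives $\F[g_n]=1+n^{-1}(bt^2/2+o(1))$. By \eqref{eqMax}, $\prod_{i\le n}g_n(X_i)=e^{tS_n/\sqrt n}$ with probability tending to one, uniformly over $\sP$. Now \eqref{eqEND} and Fatou's lemma show that every $\nu\in\cN$ satisfies the bound in the definition of $\cS_K$. It is centered by \eqref{eqTail}.

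For the second condition, fix one $P\in\sP$. Inside the subsequence that defines $\cN$, choose $\{n_j\}$ such that $n_{j-1}/\sqrt{n_j}\to0$ and $S_{n_j}/\sqrt{n_j}$ converges in distribution under $P$ to a variable $S$. Its law belongs to $\cN$. Put
\[
Y_j=\prod_{n_{j-1}<i\le n_j}\frac{g_{n_j}(X_i)}{\F[g_{n_j}]} .
\]
Then $Y_j$ converges in distribution to $Y=e^{tS-bt^2/2}$. The blocks are disjoint, so \eqref{eqEND} gives $\ep_P\prod_{j\in J}Y_j\le K$ for every finite set $J$. For $0<\lambda<1/2$, expanding the product and using Jensen's inequality gives
\[
\sum_{j\le N}\ep_P\log(1-\lambda+\lambda Y_j)\le\log\ep_P\prod_{j\le N}(1-\lambda+\lambda Y_j)\le\log K
\]
for all $N$. The logarithms are bounded below, so Fatou's lemma yields $\ep\log(1-\lambda+\lambda Y)\le0$. Divide by $\lambda$ and let $\lambda\to0$. By Fatou's lemma again, $\ep Y\le1$. As $t$ is arbitrary, the law of $S$ is in $\cS_1$. This proves (a), and also that (i) implies (iii).

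For (b), take $\nu_0\in\cN\cap\cS_1$. Choose nets $\cN^{(j)}$ and blocks $I_j$ as in the proof of Theorem~\ref{thEI}(c), now using Theorem~\ref{thOrth}. This gives laws $Q_j^\nu$, $\nu\in\cN^{(j)}$, that satisfy \eqref{eqEND} with constant $K$, and a law $Q_j^0$ for $\nu_0$ that satisfies it with constant $1$. All of them have marginals $\mu$. Consider the products $\bigotimes_jQ_j$ in which $Q_j=Q_j^0$ for all but at most one $j$, the remaining factor being some $Q_j^\nu$. Let $\Sbep$ be the supremum of their expectations, where an expectation with infinite positive part is read as $+\infty$. Each of these products satisfies \eqref{eqEND} with constant $K$, so $\Sbep$ does too. As before, \eqref{eqLimit} holds along $\{n_j\}$.

Finally, a law $\nu_0$ that satisfies (iii) is centered. The single measure $\bigotimes_jQ_j^0$ then shows that (iii) implies (ii). That (ii) implies (i) is trivial.
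\end{proof}

\section{Stationary sequences and the law of the iterated logarithm}\label{sectLIL}

A stationary negatively associated sequence with finite variance and positive limiting variance satisfies the central limit theorem (Newman (1984)) and the law of the iterated logarithm (Shao and Su (1999)). Both statements fail under negative dependence.

\begin{theorem}\label{thStat}
There is a strictly stationary, ergodic, negatively dependent sequence of symmetric signs, any three of which are independent, such that almost surely
\[
|S_n|\le12\sqrt n\qquad\text{for all }n\ge1 .
\]
\end{theorem}

Here $\operatorname{Var}S_n=n$. Every limit law of $S_n/\sqrt n$ has bounded support and variance one, so no subsequence is asymptotically normal. Also $S_n/\sqrt{2n\log\log n}\to0$. Thus the upper bound in Theorem 5.1 of Zhang (2016) has no positive lower counterpart, even for bounded stationary ergodic sequences with uncorrelated terms.

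\begin{proof}
A block of level $0$ with sign $\eta\in\{-1,1\}$ is the single letter $\eta$. To form a block of level $j+1$ with sign $\eta$, obtain $(\eta_1,\dots,\eta_4)$ from $(\eta,\eta,\eta,\eta)$ by reversing one entry chosen uniformly. Then concatenate four conditionally independent blocks of level $j$ with these signs. A block of level $j$ has length $4^j$ and sum $2^j\eta$. If $\eta$ is symmetric, then $(\eta_1,\dots,\eta_4)$ is uniform on the eight vectors with product $-1$. So any three of the four sub-blocks are independent, and by induction any three letters are independent symmetric signs.

We prove negative dependence. For $\beta_i\in[0,1]$, with $i$ running over a block, write
\[
\ep\Big[\prod_i(1+\beta_iX_i)\ \Big|\ \eta\Big]=A+\eta B .
\]
We claim that $0\le B\le A\le1$. This is clear at level $0$, and $B\le A$ always holds because the product is non-negative. Let $(A_l,B_l)$ be the pairs for the four sub-blocks. Given $\eta$, a product of one, two, three or four distinct $\eta_l$ has mean $\eta/2$, $0$, $-\eta/2$ or $-1$ respectively. Therefore, with indices modulo $4$,
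\[
A=A_1A_2A_3A_4-B_1B_2B_3B_4,\qquad
B=\frac12\sum_{l=1}^4B_lA_{l+1}\big(A_{l+2}A_{l+3}-B_{l+2}B_{l+3}\big).
\]
The claim follows by induction. For symmetric $\eta$ it gives $\ep\prod_i(1+\beta_iX_i)\le1$. Every non-negative non-decreasing function on $\{-1,1\}$ is a multiple of some $1+\beta x$ with $\beta\in[0,1]$. So \eqref{eqEND} holds with $K=1$ for non-decreasing functions, and by symmetry for non-increasing ones.

Let $P_J$ be the law of a two-sided concatenation of independent blocks of level $J$ with symmetric signs, shifted by a uniform element of $\{0,\dots,4^J-1\}$. It is stationary. Let $P$ be a weak limit point of $P_J$ as $J\to\infty$. Negative dependence and triplewise independence of symmetric signs are preserved by independent concatenation, mixing of laws and weak limits. So they hold under $P$. An interval of length $n\le4^J$ is a disjoint union of blocks, with at most six blocks of each level $j$ such that $4^j\le n$. Hence
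\[
|S_n|\le6\sum_{j:\,4^j\le n}2^j\le12\sqrt n ,
\]
and this bound passes to $P$.

It remains to prove ergodicity. Let $g$ depend on $\ell$ consecutive letters, with $|g|\le1$, and let $J\ge j$. Given the shift, the blocks of level $j$ are identically distributed and pairwise independent under $P_J$. Indeed, their signs arise from the same construction at level $J-j$, and the blocks are independent given their signs. In the average of $n\ge4^j$ consecutive shifts of $g$, discard the windows that cross a boundary between such blocks and the two incomplete blocks at the ends. Chebyshev's computation then shows that the standard deviation of the average is
\[
O\big(\ell4^{-j}+(4^j/n)^{1/2}\big),
\]
uniformly in $J$. The same bound holds under $P$. Letting $n\to\infty$ and then $j\to\infty$, we see that the ergodic averages of $g$ converge to a constant. So $P$ is ergodic.
\end{proof}

\end{document}
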